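\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\A{\mathcal{A}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\covM{\mathrm{cov}(\mathcal{M})}

\begin{document}

\title[Finite groups of ultrafilters on uncountable groups]
{Finite groups of ultrafilters
\\
on uncountable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for every discrete group $G$, each finite subgroup of
$\beta G$ collapses to a point modulo some finitely generated subgroup of
$G$. By the same method we extend the Zelenyuk--Protasov description of
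the finite subgroups of $\beta G$ from countable groups to all groups of
cardinality less than $\covM$, to arbitrary direct sums and free products
of countable groups, and to the smallest ideal of $\beta G$ for every
amenable $G$.
\end{abstract}

\maketitle

\section*{Introduction}

The semigroup $\beta G$ of ultrafilters on an infinite group $G$ has many
idempotents, but its finite subgroups are hard to come by. It was a
long-standing problem whether $\beta\N$ has any nontrivial ones. In 1996,
Y.~Zelenyuk \cite{z97} showed that it has none, and more generally that
$\beta G$ has none when $G$ is countable and torsion-free (see
\cite[\S 7.1]{hs}). Soon afterwards I.~Protasov \cite{p} treated groups
with torsion: if $G$ is countable, then every finite subgroup of $\beta G$
has the form $Fe$, where $F$ is a finite subgroup of $G$ and $e$ is an
idempotent. Let us call the finite subgroups of this form \emph{standard}.

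Both proofs build a local homomorphism along an enumeration of $G$, and
depend on having only finitely many earlier commitments at each step. To
our knowledge, it has remained open whether countability can be dropped.
The closest earlier work we know of is Zelenyuk's paper \cite{z08}, which
concerns finite groups in the subsemigroup $\mathbb{H}_\kappa$ associated
with a direct sum of $\kappa$ groups.

In this paper we introduce \emph{orientable relations} on the left ideal
generated by a finite subgroup, and prove that they are closed under unions
of chains of any length. This takes the place of the enumeration, and
yields the following results for a finite subgroup $C$ of $\beta G$.

\begin{itemize}
\item
For \emph{every} group $G$, there is a finitely generated subgroup $H$ such
that all elements of $C$ induce the same ultrafilter on $H\backslash G$
(Theorem \ref{collapse}).
\item
If each finitely generated subgroup of $G$ injects into a quotient of $G$
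of cardinality less than $\covM$, then $C$ is standard (Theorem
\ref{small}). This covers arbitrary direct sums and free products of
countable groups and, under \emph{Martin's Axiom}, all groups of
cardinality less than the \emph{continuum}.
\item
If $G$ is amenable, of any cardinality, and $C$ lies in the smallest ideal
of $\beta G$, then $C$ is standard (Theorem \ref{amenable}). So the
universal minimal flow of a torsion-free amenable group has no nontrivial
automorphisms of finite order.
\end{itemize}

We do not settle the problem in full. To say that $C$ is standard is to say
that the subgroup $H$ in the first result can be taken \emph{finite}, and
we do not know whether this is always possible.

The proof of the closure property adapts a homological phenomenon found by
D.~Benson and K.~Goodearl \cite{bg} for periodic flat modules, in the dual
form due to J.~\v{S}\v{t}ov\'{\i}\v{c}ek \cite{s}. To handle finitely
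generated subgroups we use the idea of generic hyperfiniteness, which comes
from D.~Sullivan, B.~Weiss and J.D.M.~Wright \cite{sww} and G.~Hjorth and
A.~Kechris \cite{hk}, and the quasitilings of D.~Ornstein and B.~Weiss
\cite{ow}. We work in \textsf{ZFC} unless stated otherwise.

\section{Preliminary facts}

All groups are discrete, and all spaces are Hausdorff. A map between sets
and its continuous extension to ultrafilters are denoted by the same
symbol. The product on $\beta G$ is given by
$$xy\ =\ \lim_{g\to x}\ \lim_{h\to y}\ gh.$$
It is associative, the maps $x\mapsto xy$ are continuous, and so are the
maps $x\mapsto gx$ for $g\in G$. We will use the following classical facts.

\begin{itemize}
\item
$G$ acts freely on $\beta G$ (see \cite{hs}).
\item
Every retract of a space $\beta S$, with $S$ discrete, is extremally
disconnected.
\item
\emph{Frol\'{\i}k's Theorem} \cite{f}: the set of fixed points of a
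self-homeomorphism of a compact extremally disconnected space is clopen.
\end{itemize}

Throughout, $C$ is a finite subgroup of $\beta G$ with identity $e$, and
$$X\ =\ (\beta G)e\ =\ \{x\in\beta G\mid xe=x\}.$$
This is a $G$-invariant retract of $\beta G$. For $x\in X$ we have
$x=\lim_{g\to x}ge$, so the orbit $Ge$ is dense in $X$. The group $C$ acts
on $X$ on the right, by homeomorphisms that commute with the action of $G$.

\begin{proposition}\label{F}
The set $F=\{g\in G\mid ge\in C\}$ is a finite subgroup of $G$, and
$g\mapsto ge$ is an isomorphism of $F$ onto the subgroup $Fe$ of $C$.
Moreover, if $q\in C$ and $hx=xq$ for some $h\in G$ and $x\in X$, then
$q\in Fe$.
\end{proposition}

\begin{proof}
For $g,h\in F$ we have $(ge)(he)=g(e(he))=ghe$. Thus $F$ is closed under
products, and $g\mapsto ge$ is a homomorphism. It is injective by freeness,
so $F$ is finite, and hence a group.

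If $hx=xq$, the homeomorphism $y\mapsto h^{-1}yq$ of $X$ has a fixed point.
By Frol\'{\i}k's Theorem it has one of the form $ge$. Then $gq=hge$, and
$q=g^{-1}hge\in Fe$.
\end{proof}

We say that $C$ is \emph{standard} if $C=Fe$. When $G$ is torsion-free,
this means that $C$ is trivial.

For a subgroup $H$ of $G$, let $\tau_H:\beta G\to\beta(H\backslash G)$ be
the extension of $g\mapsto Hg$. For $q\in\beta G$, the map
$Hg\mapsto\tau_H(gq)$ is well defined, and extends to a continuous self-map
$y\mapsto y\cdot q$ of $\beta(H\backslash G)$. By continuity,
\begin{equation}\label{action}
\tau_H(x)\cdot q\ =\ \tau_H(xq)\qquad\text{for all }x\in\beta G.
\end{equation}
Hence $\tau_H(X)=\beta(H\backslash G)\cdot e$ is a retract of
$\beta(H\backslash G)$, on which $C$ acts by homeomorphisms. If
$H\subseteq K$, then $\tau_K$ factors through $\tau_H$.

\begin{proposition}\label{C0}
The set
$$C_0\ =\ \{q\in C\mid \tau_H(q)=\tau_H(e)\text{ for some finitely
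generated }H\}$$
is a subgroup of $C$. Moreover, if $q\in C$ fixes a point of $\tau_H(X)$
for some finitely generated $H$, then $q\in C_0$.
\end{proposition}

\begin{proof}
Given $q,q'\in C_0$, take a finitely generated $H$ that works for both. By
\eqref{action}, $\tau_H(qq')=\tau_H(eq')=\tau_H(q')=\tau_H(e)$. As $C$ is
finite, $C_0$ is a subgroup.

If $q$ fixes a point of $\tau_H(X)$, then by Frol\'{\i}k's Theorem it fixes
a point of the dense set $\tau_H(Ge)$, say $\tau_H(gq)=\tau_H(ge)$. Let
$K=g^{-1}Hg$. The bijection $Kt\mapsto Hgt$ from $K\backslash G$ to
$H\backslash G$ carries $\tau_K(x)$ to $\tau_H(gx)$ for every
$x\in\beta G$. Therefore $\tau_K(q)=\tau_K(e)$.
\end{proof}

\section{Orientable relations}

Fix an element $p\in C$, a prime $\ell$, and a clopen set $U\subseteq X$
such that $e\in U$ and $Up=U$. Let $k=\Z/\ell\Z$. On continuous functions
$v:U\to k$, define the operator $T$ by $(Tv)(x)=v(xp)$.

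\begin{definition}
A \emph{relation} on $U$ is an open set $R\subseteq G\times U$ such that
$hx\in U$ and $(h,xp)\in R$ whenever $(h,x)\in R$. We let
$$V(R)\ =\ \{v:U\to k\text{ continuous}\mid v(hx)=v(x)
\text{ for all }(h,x)\in R\}.$$
An \emph{orientation} of $R$ is a function $b\in V(R)$ with $Tb=b+1$. If
one exists, then $R$ is \emph{orientable}.
\end{definition}

Each $V(R)$ is a $T$-invariant algebra of functions, and
$V(\bigcup_iR_i)=\bigcap_iV(R_i)$. A relation contained in an orientable
relation is orientable.

\begin{example}\label{RG}
Every subgroup $H$ of $G$ determines the relation
$$R_H\ =\ \{(h,x)\in H\times U\mid hx\in U\}.$$
A function in $V(R_G)$ is constant on $Ge\cap U$, and hence on $U$. So
$R_G$ is not orientable.
\end{example}

Because $X$ is a retract of $\beta G$, the spaces $V(R)$ have a compactness
property.

\begin{proposition}\label{complete}
Let $\langle R_\alpha\mid\alpha<\lambda\rangle$ be an increasing sequence
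of relations. Let $v_\alpha:U\to k$ be continuous functions with
$v_\gamma-v_\alpha\in V(R_\alpha)$ for $\alpha<\gamma<\lambda$. Then there
is a continuous $v:U\to k$ with $v-v_\alpha\in V(R_\alpha)$ for all
$\alpha<\lambda$.
\end{proposition}

\begin{proof}
Let $K_\alpha$ be the set of all $f\in k^G$ such that
$$f(hg)-f(g)\ =\ v_\alpha(hge)-v_\alpha(ge)
\qquad\text{whenever }(h,ge)\in R_\alpha.$$
This is a closed subset of the compact space $k^G$. It is nonempty, since
it contains any $f$ with $f(g)=v_\alpha(ge)$ for $ge\in U$. By the
hypothesis, the sets $K_\alpha$ decrease. Pick $f$ in their intersection,
and let $v(x)=\lim_{g\to x}f(g)$ for $x\in U$.

The function $v$ is continuous. Let $(h,x)\in R_\alpha$. Since $R_\alpha$
is open and $x=\lim_{g\to x}ge$, the set
$\{g\mid (h,ge)\in R_\alpha\}$ belongs to $x$. Taking the limit along $x$
in the displayed equation gives $v(hx)-v(x)=v_\alpha(hx)-v_\alpha(x)$.
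\end{proof}

The next theorem is our main tool. It involves modules over the group
algebra
$$\Lambda\ =\ k[T]/(T^\ell-1)\ =\ k[T]/(T-1)^\ell.$$
This is a local quasi-Frobenius ring, so the free, the projective and the
injective $\Lambda$-modules coincide (see \cite[\S 15]{l}). In particular,
free $\Lambda$-modules are closed under direct products and direct
summands.

\begin{theorem}\label{union}
Let $\lambda$ be a limit ordinal, and let
$\langle R_\alpha\mid\alpha<\lambda\rangle$ be an increasing sequence of
orientable relations such that $T^\ell$ is the identity on $V(R_0)$. Then
$R_\lambda=\bigcup_{\alpha<\lambda}R_\alpha$ is orientable.
\end{theorem}

\begin{proof}
By shrinking the relations at limit indices, we may assume that
$R_\gamma=\bigcup_{\alpha<\gamma}R_\alpha$ for every nonzero limit
$\gamma\le\lambda$. Then the spaces $V_\alpha=V(R_\alpha)$ form a
decreasing sequence of $\Lambda$-modules, with intersections at limits.

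Let $\alpha<\lambda$, and let $b$ be an orientation of $R_\alpha$. The
characteristic functions $\chi_i$ of the sets $b^{-1}(i)$ belong to
$V_\alpha$. So $V_\alpha=\bigoplus_{i\in k}\chi_iV_\alpha$, and $T$
permutes the summands cyclically. It follows that $V_\alpha$ is free, and
hence injective. Fix $\Lambda$-linear retractions
$\pi_\alpha:V_0\to V_\alpha$ for $\alpha<\lambda$, and define
$$\Theta:V_0\longrightarrow P=\prod_{\alpha<\lambda}V_\alpha/V_{\alpha+1},
\qquad \Theta(v)_\alpha=\pi_\alpha(v)+V_{\alpha+1}.$$
Each factor $V_\alpha/V_{\alpha+1}$ is isomorphic to a direct summand of
$V_\alpha$, because $V_{\alpha+1}$ is injective. So $P$ is free. By
induction on $\gamma\le\lambda$, one sees that
\begin{equation}\label{kernel}
v\in V_\gamma\ \Longleftrightarrow\
\Theta(v)_\alpha=0\text{ for all }\alpha<\gamma.
\end{equation}
In particular, $\ker\Theta=V_\lambda$.

We claim that $\Theta$ is onto. Given $w\in P$, we construct
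$v_\gamma\in V_0$ for $\gamma\le\lambda$ so that $\Theta(v_\gamma)$ agrees
with $w$ on all coordinates below $\gamma$. Let $v_0=0$. To get
$v_{\gamma+1}$, add to $v_\gamma$ an element of $V_\gamma$ that represents
$w_\gamma-\Theta(v_\gamma)_\gamma$. By \eqref{kernel}, the earlier
coordinates do not change. If $\gamma$ is a limit, \eqref{kernel} shows
that $v_{\alpha'}-v_\alpha\in V_\alpha$ for $\alpha<\alpha'<\gamma$. Then
Proposition \ref{complete} provides $v_\gamma$ with
$v_\gamma-v_\alpha\in V_\alpha$ for all $\alpha<\gamma$, and this function
is as required. In the end, $\Theta(v_\lambda)=w$.

Since $P$ is projective, $V_\lambda$ is a direct summand of $V_0$, and so
it is free. In a free $\Lambda$-module, the kernel of $T-1$ is the image of
$(T-1)^{\ell-1}$, and so is contained in the image of $T-1$. Applying this
to the constant function $1\in V_\lambda$, we obtain $b\in V_\lambda$ with
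$Tb-b=1$.
\end{proof}

\begin{corollary}\label{local}
Let $H_0$ be a finitely generated subgroup such that $T^\ell$ is the
identity on $V(R_{H_0})$. Then there is a finitely generated subgroup
$H\supseteq H_0$ such that $R_H$ is not orientable.
\end{corollary}

\begin{proof}
Suppose not. We show by induction on the cardinal $\kappa$ that $R_H$ is
orientable whenever $H$ is generated by $H_0$ and a set
$\{g_\xi\mid\xi<\kappa\}$. For finite $\kappa$ this is our assumption. For
infinite $\kappa$, let $H_\alpha$ be generated by $H_0$ and
$\{g_\xi\mid\xi<\alpha\}$. The relations $R_{H_\alpha}$ with
$\alpha<\kappa$ are orientable by the inductive hypothesis, and so is their
union $R_H$ by Theorem \ref{union}. Taking $H=G$ contradicts Example
\ref{RG}.
\end{proof}

We can now prove the result that holds for all groups.

\begin{theorem}\label{collapse}
Let $G$ be any group, and let $C$ be a finite subgroup of $\beta G$. Then
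there is a finitely generated subgroup $H$ of $G$ such that $\tau_H$ is
constant on $C$.
\end{theorem}

\begin{proof}
As $C$ is finite, it is enough to show that $C_0=C$. Otherwise, take
$p\in C\setminus C_0$ of least order, and a prime $\ell$ dividing that
order. Then $p^\ell\in C_0$, so $\tau_{H_0}(p^\ell)=\tau_{H_0}(e)$ for some
finitely generated $H_0$. Let
$$U\ =\ \{x\in X\mid\tau_{H_0}(xp^\ell)=\tau_{H_0}(x)\}.$$
By Frol\'{\i}k's Theorem applied to $\tau_{H_0}(X)$, the set $U$ is clopen.
Also, $e\in U$ and $H_0U=U=Up$.

Let $v\in V(R_{H_0})$, and extend it by $0$ to an $H_0$-invariant
continuous function on $X$. The map $g\mapsto v(ge)$ is constant on each
coset $H_0g$. Hence $v(x)=\lim_{g\to x}v(ge)$ depends only on
$\tau_{H_0}(x)$, and so $T^\ell v=v$. Thus Corollary \ref{local} applies.

To reach a contradiction, we orient $R_H$ for an arbitrary finitely
generated $H\supseteq H_0$. Consider the compact zero-dimensional space
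$Z=\tau_H(U)$. On this space $p^\ell$ acts trivially, while $p$ has no
fixed points by Proposition \ref{C0}. Since $\ell$ is prime, every point of
$Z$ has a clopen neighborhood $W$ such that the sets $W\cdot p^i$, for
$0\le i<\ell$, are disjoint. Cover $Z$ by finitely many of the invariant
clopen sets $\bigcup_iW\cdot p^i$. For $z\in Z$, take the first of these
that contains $z$, and let $b(z)=i$ if $z\in W\cdot p^i$. Then
$b\circ\tau_H$ is an orientation of $R_H$.
\end{proof}

\section{Standard finite subgroups}

We now look for conditions under which the finitely generated subgroup can
be replaced by a finite one.

\begin{definition}
Let a countable group $H$ act freely, by homeomorphisms, on a compact
zero-dimensional space $Z$. A \emph{tiling} is an equivalence relation $E$
on $Z$ such that:
\begin{enumerate}
\item
for some finite $D\subseteq H$, called a \emph{bound} for $E$, the class of
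every $z$ is contained in $Dz$;
\item
the set $E[h]=\{z\mid z\mathrel{E}hz\}$ is clopen for every $h\in H$.
\end{enumerate}
The action is \emph{densely hyperfinite} if there are tilings
$E_0\subseteq E_1\subseteq\ldots$ such that $\bigcup_nE_n[h]$ is dense for
every $h\in H$.
\end{definition}

\begin{theorem}\label{criterion}
Let $C$ be a finite subgroup of $\beta G$ with identity $e$. If the action
of every finitely generated subgroup of $G$ on $X=(\beta G)e$ is densely
hyperfinite, then $C$ is standard.
\end{theorem}

\begin{proof}
Otherwise, take $p\in C\setminus Fe$ of least order, and a prime $\ell$
dividing that order. Then $p^\ell=ae$ for some $a\in F$, and $p^i\in Fe$ if
and only if $\ell\mid i$. By Proposition \ref{F},
\begin{equation}\label{nofix}
hxp^i\ne x\qquad\text{for all }h\in G,\ x\in X\text{ and }\ell\nmid i.
\end{equation}
Let $H_0=\langle a\rangle$ and $U=\{x\in X\mid xp^\ell=ax\}$. The set $U$
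is clopen by Frol\'{\i}k's Theorem, it contains $e$, and $aU=U=Up$. By the
definition of $U$, the operator $T^\ell$ is the identity on $V(R_{H_0})$.
We will contradict Corollary \ref{local} by orienting $R_H$ for an
arbitrary finitely generated $H\supseteq H_0$.

Let the tilings $E_n$ witness that the action of $H$ is densely
hyperfinite. Replace $E_n$ by the intersection of its finitely many
translates under $C$. This replaces $\bigcup_nE_n[h]$ by a finite
intersection of dense open sets. So we may assume that
$x\mathrel{E_n}y\Leftrightarrow xp\mathrel{E_n}yp$.

Fix $n$, and let $D$ be a bound for $E_n$. By \eqref{nofix}, every point of
$X$ has a clopen neighborhood $O$ such that $hOp^i\cap O=\emptyset$
whenever $h\in D$ and $\ell\nmid i$. (These are finitely many conditions,
since $p$ has finite order.) Let $W$ be the $E_n$-saturation of
$O'=\bigcup_jOp^{\ell j}$, that is,
$W=\bigcup_{h\in D}h(O'\cap E_n[h])$. Then $W$ is clopen and $Wp^\ell=W$.
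If $W$ meets $Wp^i$, then $y\mathrel{E_n}y'p^{i+\ell j}$ for some
$y,y'\in O$ and some $j$, and this forces $\ell\mid i$. So the sets $Wp^i$
for $0\le i<\ell$ are disjoint.

Cover $X$ by finitely many sets of the form $\bigcup_iWp^i$, all of which
are clopen, $E_n$-saturated and $p$-invariant. Let $b_n(x)=i$ if
$x\in Wp^i$, where $W$ comes from the first of these sets that contains
$x$. The function $b_n:X\to k$ is continuous, it is constant on
$E_n$-classes, and $b_n(xp)=b_n(x)+1$. For $x\in U$ we also have
$b_n(ax)=b_n(xp^\ell)=b_n(x)$. Hence its restriction to $U$ is an
orientation of the relation
$$S_n\ =\ R_{H_0}\cup\{(h,x)\in R_H\mid x\in E_n[h]\}.$$

By Theorem \ref{union}, $\bigcup_nS_n$ has an orientation $b$. For each
$h\in H$, the equality $b(hx)=b(x)$ holds on a dense subset of
$U\cap h^{-1}U$, and hence on all of it. So $b$ is an orientation of $R_H$.
\end{proof}

Recall that $\covM$ is the least number of meager sets that cover the real
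line. It satisfies $\aleph_1\le\covM\le 2^{\aleph_0}$. In a countable
partial order, any family of fewer than $\covM$ dense sets is met by some
filter (see \cite[\S 7]{b}). The next fact is a form of generic
hyperfiniteness \cite{sww,hk}.

\begin{proposition}\label{generic}
Let a countable group $H$ act freely on a compact zero-dimensional space
$Z$, and let $A\subseteq Z$ have cardinality less than $\covM$. Then there
are tilings $E_0\subseteq E_1\subseteq\ldots$ such that
$A\subseteq\bigcup_nE_n[h]$ for every $h\in H$.
\end{proposition}

\begin{proof}
For each $h\ne1$, cover $Z$ by finitely many clopen sets $W$ with
$hW\cap W=\emptyset$. Let $\A$ be the countable $H$-invariant Boolean
algebra generated by all these sets. Let $\PP$ be the set of tilings $E$
with $E[h]\in\A$ for all $h$, where larger tilings are stronger conditions.
Then $\PP$ is countable, and it contains the equality relation.

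We claim that for all $z\in Z$ and $h\in H$, the set of $E\in\PP$ with
$z\in E[h]$ is dense. Suppose that $z\notin E[h]$, and let $D\ni1$ be a
symmetric bound for $E$. Choose $W\in\A$ with
$z\in W\subseteq Z\setminus E[h]$ and such that $gW\cap W=\emptyset$ for
all $g\ne1$ in $\{1,h^{-1}\}D\{1,h\}$.

Suppose that $sy\mathrel{E}ty'$, where $s,t\in\{1,h\}$ and $y,y'\in W$.
Then $y'\in t^{-1}Dsy$, so $y'=y$. Since $y\notin E[h]$, also $s=t$. Thus
the $E$-classes of the points $y$ and $hy$, for $y\in W$, are all distinct.
Merge the class of $y$ with that of $hy$ for each $y\in W$. The result is a
tiling $E'\supseteq E$ in $\PP$, with bound $D\{1,h,h^{-1}\}D$, such that
$z\in E'[h]$. This proves the claim.

Take a filter that meets these dense sets for all $z\in A$ and $h\in H$.
Being countable and directed, it has a cofinal increasing sequence
$\langle E_n\rangle$.
\end{proof}

\begin{theorem}\label{small}
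Suppose that for every finitely generated subgroup $H$ of $G$ there is a
homomorphism $\pi:G\to Q$ that is injective on $H$, with $|Q|<\covM$. Then
every finite subgroup of $\beta G$ is standard.
\end{theorem}

\begin{proof}
Given $H$ and $\pi$, the group $H$ acts freely on $\beta Q$ through $\pi$,
and the map $\pi:X\to\beta Q$ is equivariant. The set
$A=\pi(Ge)\subseteq Q\,\pi(e)$ has cardinality less than $\covM$. Let
$E'_n$ be the tilings of $\beta Q$ given by Proposition \ref{generic}. For
$x\in X$ and $h\in H$, set $x\mathrel{E_n}hx$ if and only if
$\pi(x)\in E'_n[h]$. These are increasing tilings of $X$, with the same
bounds, and $\bigcup_nE_n[h]$ contains the dense set $Ge$. Now apply
Theorem \ref{criterion}.
\end{proof}

\begin{corollary}
Let $G$ be a subgroup of a direct sum, or of a free product, of any family
of countable groups. Then every finite subgroup of $\beta G$ is standard.
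\end{corollary}

\begin{proof}
A finitely generated subgroup involves only finitely many factors. Let
$\pi$ be the restriction to $G$ of the retraction onto the countable group
that those factors generate.
\end{proof}

\begin{corollary}[\textsf{MA}]
If $|G|<2^{\aleph_0}$, then every finite subgroup of $\beta G$ is standard.
If moreover $G$ is torsion-free, then $\beta G$ has no nontrivial finite
subgroups.
\end{corollary}

\begin{proof}
Martin's Axiom implies that $\covM=2^{\aleph_0}$, so we may take $\pi$ to
be the identity map.
\end{proof}

For amenable groups, measure can play the role of category. We need the
following clopen form of the Ornstein--Weiss theorem, due to T.~Downarowicz
and D.~Huczek \cite{dh} (see also \cite[\S 3]{ks}). By an invariant measure
we always mean an invariant Radon probability measure.

\begin{itemize}
\item[$(\star)$]
\emph{Let a countably infinite amenable group $H$ act freely on a compact
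metrizable zero-dimensional space. For every finite $K\subseteq H$ and
every $\varepsilon>0$ there are clopen sets $B_1,\ldots,B_m$ and finite
sets $S_1,\ldots,S_m\subseteq H$ such that: the sets $sB_i$ for $i\le m$
and $s\in S_i$ are disjoint; their union has measure at least
$1-\varepsilon$ for every invariant measure; and
$|gS_i\setminus S_i|\le\varepsilon|S_i|$ for all $g\in K$ and $i\le m$.}
\end{itemize}

Metrizability is not essential here. Indeed, one can apply $(\star)$ to the
Stone space of the algebra $\A$ from the proof of Proposition
\ref{generic}, on which $H$ still acts freely, and pull back the sets
$B_i$.

\begin{proposition}\label{measure}
Let a countable amenable group $H$ act freely on a compact zero-dimensional
space $Z$. Then there are tilings $E_0\subseteq E_1\subseteq\ldots$ such
that $\mu(\bigcup_nE_n[h])=1$ for every $h\in H$ and every invariant
measure $\mu$.
\end{proposition}

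\begin{proof}
If $H$ is finite, take the orbit relation. Otherwise write
$H=\{h_0,h_1,\ldots\}$, and let $E_0$ be equality. Suppose that $E_n$ is
given, with bound $D$. Choose a finite ordered partition of $Z$ into clopen
sets $W$ such that $dW\cap W=\emptyset$ for $d\in D\setminus\{1\}$. Each
$E_n$-class meets each cell at most once. Let $r(z)$ be the point of the
class of $z$ that lies in the earliest cell. Then $r(z)=d(z)z$ for a
locally constant function $d:Z\to D$.

Apply $(\star)$ with $K=D\{1,h_0,\ldots,h_n\}$ and
$\varepsilon=2^{-n}/(4|D|)$. Let $E$ be the tiling whose classes are the
sets $S_iz$ for $z\in B_i$, together with singletons. Then
$\mu(E[g])\ge1-2\varepsilon$ for all $g\in K$ and all invariant $\mu$. Set
$z\mathrel{E_{n+1}}z'$ if and only if $r(z)\mathrel{E}r(z')$. This is a
tiling that contains $E_n$. For $j\le n$, the set $E_{n+1}[h_j]$ contains
$\bigcap\{E[g]\mid g\in D\cup Dh_j\}$. So it has measure at least
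$1-4|D|\varepsilon=1-2^{-n}$ for every invariant measure.
\end{proof}

\begin{theorem}\label{amenable}
Let $G$ be an amenable group of any cardinality, and let $C$ be a finite
subgroup of $\beta G$ with identity $e$. Then $C$ is standard in each of
the following cases:
\begin{enumerate}
\item
$e$ belongs to the smallest ideal of $\beta G$;
\item
for every $A\in e$ there is a left invariant mean $m$ on $G$ with $m(A)>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first check that every nonempty clopen $W\subseteq X$ has positive
measure for some $G$-invariant measure. In case (1), $X$ is a minimal flow,
so finitely many translates of $W$ cover it, and any invariant measure will
do. In case (2), after translating $W$ we may assume that $e\in W$. Then
$A=\{g\mid ge\in W\}$ belongs to $e$. View a left invariant mean $m$ with
$m(A)>0$ as an invariant measure on $\beta G$. Its image under
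$x\mapsto xe$ is an invariant measure on $X$ that gives $W$ the value
$m(A)$.

Now let $H$ be a finitely generated subgroup of $G$. It is amenable, so
Proposition \ref{measure} provides tilings $E_n$ of $X$. The complement of
$\bigcup_nE_n[h]$ is null for every $G$-invariant measure, and therefore
has empty interior. So the action of $H$ is densely hyperfinite, and
Theorem \ref{criterion} applies.
\end{proof}

If $e$ is an idempotent in the smallest ideal, then $(\beta G)e$ is the
universal minimal flow of $G$. Its automorphisms are the right
multiplications by the elements of the group $e(\beta G)e$ (see \cite{a}).
Together with Proposition \ref{F}, this gives:

\begin{corollary}
Let $G$ be an amenable group. Every finite group of automorphisms of the
universal minimal flow of $G$ is isomorphic to a subgroup of $G$. In
particular, if $G$ is torsion-free, then so is the automorphism group.
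\end{corollary}

\section{Final remarks and open questions}

Our results restrict the shape of a non-standard finite subgroup, should
one exist. By Theorem \ref{criterion}, some finitely generated subgroup of
$G$ would act on $X$ without being densely hyperfinite. By Proposition
\ref{generic}, the space $X$ would then have density at least $\covM$.

\begin{remark}
No group is a counterexample in all forcing extensions. Indeed, let $G$ be
infinite. After adding $|G|^+$ Cohen reals one has $|G|<\covM$, so in the
extension every finite subgroup of $\beta G$ is standard by Theorem
\ref{small}.
\end{remark}

The following questions are left open.

\begin{enumerate}
\item
Is every finite subgroup of $\beta G$ standard, for every group $G$?

\smallskip
\item
Does \textsf{ZFC} prove this for all groups of cardinality $\aleph_1$?

\smallskip
\item
Does case (1) of Theorem \ref{amenable} hold without amenability?
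\end{enumerate}

\end{document}
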